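\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[A first derivative test for generating functions]{A first derivative test in the convexity theory of generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35J60, 52A99, 78A05}
\keywords{generating functions, convexity theory, maximum principle}

\begin{abstract}
Loeper and Trudinger showed that, for $C^2$ generating functions, the regularity condition A3w is invariant under duality and is equivalent both to the local convexity of sections and to a local maximum principle. We give a short proof of their theorem. The maximum principle is obtained directly, from the first derivative test for a single auxiliary function, and the remaining assertions follow by elementary arguments. We then recover the strict version of the theorem and the global convexity of sections.
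\end{abstract}

\maketitle

\section{Introduction}

Trudinger's generating functions \cite{T1} provide a common setting for optimal transportation and near field geometric optics. Their convexity theory rests on a condition, A3w, which for smooth functions involves four derivatives but which makes sense when there are only two. Loeper and Trudinger developed the theory under this minimal smoothness, for cost functions in \cite{LT1} and for generating functions in \cite{LT2}. Their method is to compare the second fundamental forms of a degenerating family of hypersurfaces, with errors that have to be controlled uniformly along the family. In this paper we prove the main theorem of \cite{LT2} by locating the maximum of one $C^1$ function on a compact set. The proofs use only calculus and do not depend on the results that we cite.

Let $\Gamma\subset\RR^n\times\RR^n\times\RR$ be a domain whose slices $\{z \mid (x,y,z)\in\Gamma\}$ are intervals. A \emph{generating function} is a function $g\in C^2(\Gamma)$ with $g_z<0$. The functions $g(\cdot,y,z)$ are called \emph{$g$-affine}, and the set of their one-jets is
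$$\cU=\{(x,g(x,y,z),g_x(x,y,z)) \mid (x,y,z)\in\Gamma\}.$$
We use the following conditions from \cite{T1}.
\begin{itemize}
\item[{\bf A1}:] Each $(x,u,p)\in\cU$ comes from exactly one point $(x,y,z)\in\Gamma$. We write $y=Y(x,u,p)$ and $z=Z(x,u,p)$.
\item[{\bf A2}:] The matrix $E=g_{x,y}-g_z^{-1}g_{x,z}\otimes g_y$ is invertible throughout $\Gamma$.
\end{itemize}
By the inverse function theorem $\cU$ is open, $Y$ and $Z$ are $C^1$, and $Y_p=E^{-1}$. The matrix function
$$A(x,u,p)=g_{xx}\big(x,Y(x,u,p),Z(x,u,p)\big)$$
is continuous, and every $g$-affine function $v$ satisfies $D^2v=A(\cdot,v,Dv)$.

For a segment $(x_0,u_0,[p_0,p_1])\subset\cU$, put $p_\theta=(1-\theta)p_0+\theta p_1$ and $A_\theta=A(x_0,u_0,p_\theta)$. The regularity conditions concern the inequality
\begin{equation}\label{A3}
\big[(1-\theta)A_0+\theta A_1-A_\theta\big]\xi\cdot\xi\ \ge\ \delta\,\theta(1-\theta)|p_1-p_0|^2|\xi|^2,
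\end{equation}
required for all $\theta\in[0,1]$ and all $\xi$ orthogonal to $p_1-p_0$.
\begin{itemize}
\item[{\bf A3w}:] Inequality \eqref{A3} holds with $\delta=0$ for every segment in $\cU$.
\item[{\bf A3s}:] For each compact $\cU'\subset\cU$ there is $\delta>0$ such that \eqref{A3} holds for every segment in $\cU'$.
\end{itemize}
Optimal transportation is the case $g=-c(x,y)-z$. There the strict condition is due to Ma, Trudinger and Wang \cite{MTW}, and the weak one to Trudinger and Wang \cite{TW1}. For $C^4$ costs, Loeper \cite{L} discovered that A3w is equivalent to a maximum principle, and direct proofs were found by Kim and McCann \cite{KM} and by Trudinger and Wang \cite{TW2}. Smooth generating functions are treated by differential inequalities in \cite{T1,T2,GK}. All of these arguments differentiate $c$ or $g$ more than twice.

The \emph{dual} generating function $g^*$ is defined on $\Gamma^*=\{(x,y,g(x,y,z)) \mid (x,y,z)\in\Gamma\}$ by $g(x,y,g^*(x,y,u))=u$. Set
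$$Q=-g_y/g_z,\qquad P(x,y,u)=g_x\big(x,y,g^*(x,y,u)\big),$$
so that $Q_x=-E^t/g_z$ and $P_y=E$. The counterpart of A1 is as follows.
\begin{itemize}
\item[{\bf A1*}:] For each $(y,z)$, the mapping $Q(\cdot,y,z)$ is injective.
\end{itemize}
Under A2 and A1*, $Q(\cdot,y,z)$ is a $C^1$ diffeomorphism onto an open set. With the roles of $x$ and $y$ exchanged, $g^*$ is a $C^2$ generating function whose dual is $g$ and whose set of one-jets is
$$\cV=\{(y,z,Q(x,y,z)) \mid (x,y,z)\in\Gamma\}.$$
Passing to $g^*$ interchanges A1 and A1*, and it preserves A2 because $E$ is replaced by $Q_x$. A star on any other condition means that it is imposed on $g^*$.

\section{Local convexity}

Given a segment $(x_0,u_0,[p_0,p_1])\subset\cU$, let $g_\theta=g(\cdot,y_\theta,z_\theta)$ be the $g$-affine function with one-jet $(x_0,u_0,p_\theta)$. Near $x_0$ we define
$$S_1=\{g_1<g_0\},\qquad M=\{g_1=g_0\},\qquad v_\theta=(1-\theta)g_0+\theta g_1 .$$
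All the conditions considered are trivial when $p_0=p_1$. So we assume $p_0\ne p_1$, and then $M$ is a $C^2$ hypersurface near $x_0$. Write $Q_0=Q(\cdot,y_0,z_0)$. A set $S$ is \emph{$g$-convex} with respect to $(y_0,z_0)$ if $Q_0$ is defined on $S$ and $Q_0(S)$ is convex. It is \emph{locally $g$-convex} at $x_0$ if this is true of $S\cap\cN_0$ for some neighbourhood $\cN_0$ of $x_0$. The following is Theorem 2.1 of \cite{LT2}.

\begin{theorem}\label{main}
Suppose that the generating function $g\in C^2(\Gamma)$ satisfies A1, A2 and A1*. Then A3w holds for $g$ if and only if it holds for $g^*$, and it is equivalent to each of the following conditions.
\begin{itemize}
\item[{\bf A3w(1)}:] For every segment $(x_0,u_0,[p_0,p_1])\subset\cU$, the set $S_1$ is locally $g$-convex at $x_0$ with respect to $(y_0,z_0)$.
\item[{\bf A3w(2)}:] For every segment $(x_0,u_0,[p_0,p_1])\subset\cU$, there is a neighbourhood of $x_0$ in which $g_\theta\le\max\{g_0,g_1\}$ for all $\theta\in[0,1]$.
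\end{itemize}
\end{theorem}

\begin{proof}
For a point $a\in\RR^n$, consider the $C^1$ function
$$G^a(x,u,p)=g\big(a,Y(x,u,p),Z(x,u,p)\big),$$
which is the value at $a$ of the $g$-affine function with one-jet $(x,u,p)$. If $v$ is $g$-affine, then $G^a(\cdot,v,Dv)$ is constant. Differentiating gives $G^a_x+G^a_u\,p+AG^a_p=0$, so that for any $C^2$ function $v$,
\begin{equation}\label{Dx}
D\big[G^a(\cdot,v,Dv)\big]=\big[D^2v-A(\cdot,v,Dv)\big]G^a_p .
\end{equation}
Next, differentiating $g(x,Y,Z)=u$ in $p$ gives $Z_p=Y_p^t\,Q(x,Y,Z)$, whence
\begin{equation}\label{Dp}
G^a_p=-g_z(a,Y,Z)\,Y_p^t\,\big[Q(a,Y,Z)-Q(x,Y,Z)\big].
\end{equation}
Since $Y_p=E^{-1}$ and $Q_x=-E^t/g_z$, it follows that
\begin{equation}\label{near}
G^a_p=a-x+o(|a-x|)\quad\text{as }a\to x,
\end{equation}
uniformly on compact subsets of $\cU$.

\medskip
(i) A3w $\Longrightarrow$ A3w(2).

\noindent Let $J(x,\theta)=(x,v_\theta(x),Dv_\theta(x))$, so that $J(x_0,\theta)=(x_0,u_0,p_\theta)$. By \eqref{near} we can choose $r>0$ such that, for all $x,a\in B_{3r}(x_0)$ and $\theta\in[0,1]$, we have $Dg_1(x)\ne Dg_0(x)$, $J(x,\theta)\in\cU$, $G^a$ is defined at $J(x,\theta)$, and
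\begin{equation}\label{inward}
G^a_p(J(x,\theta))\cdot(a-x)>0\quad\text{if }x\ne a.
\end{equation}
With $B=B_r(x_0)$, we claim that
\begin{equation}\label{MP}
G^a(J(x,\theta))\le\max\{g_0(a),g_1(a)\}\quad\text{for } a\in B,\ x\in M\cap B,\ \theta\in[0,1].
\end{equation}
The case $x=x_0$ is A3w(2).

Fix $a\in B$ and $\epsilon>0$. The set $K=M\cap\bar B_{2r}(a)$ is compact and contains $M\cap B$. Let $(x,\theta)$ be a maximum point on $K\times[0,1]$ of
$$\Phi(x,\theta)=G^a(J(x,\theta))-\epsilon|x-a|^2 .$$
Suppose that $0<\theta<1$ and $x\ne a$, and put $\xi=G^a_p(J(x,\theta))$. As $g_0(x)=g_1(x)$, the equation $\Phi_\theta=0$ reads
$$\xi\cdot\big(Dg_1(x)-Dg_0(x)\big)=0 .$$
Thus $\xi$ is tangent to $M$, and by \eqref{inward} it points into the ball $\bar B_{2r}(a)$. So there is a curve in $K$ leaving $x$ with velocity $\xi$, and therefore $\Phi_x\cdot\xi\le0$. The same orthogonality allows us to apply A3w to the segment $J(x,[0,1])$. Since $D^2g_i(x)=A(J(x,i))$ for $i=0,1$, identity \eqref{Dx} and \eqref{inward} give
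$$\Phi_x\cdot\xi=\big[(1-\theta)A(J(x,0))+\theta A(J(x,1))-A(J(x,\theta))\big]\xi\cdot\xi+2\epsilon\,\xi\cdot(a-x)>0,$$
a contradiction. Hence $\theta\in\{0,1\}$ or $x=a$, and in either case $G^a(J(x,\theta))$ equals $g_0(a)$ or $g_1(a)$. So $\Phi\le\max\{g_0(a),g_1(a)\}$ on $K\times[0,1]$, and \eqref{MP} follows as $\epsilon\to0$.

\medskip
(ii) A3w $\Longrightarrow$ A3w(1).

\noindent Let $x\in M\cap B$ and $a\in S_1\cap B$. Then \eqref{MP} is an equality at $\theta=0$, so the $\theta$-derivative of its left side is non-positive there. By \eqref{Dp} this says that
$$\nu\cdot[Q_0(a)-Q_0(x)]\le0,\qquad\text{where }\ \nu=E^{-1}(x,y_0,z_0)\big(Dg_1(x)-Dg_0(x)\big)\ne0 .$$
The inequality is strict, because $Q_0(S_1\cap B)$ is open. Take $\cN_0\subset B$ to be the preimage under $Q_0$ of a small ball about $Q_0(x_0)$. If a line segment with ends in $Q_0(S_1\cap\cN_0)$ left this set, it would pass through $Q_0(x)$ for some $x\in M\cap\cN_0$. This is impossible, since both ends lie in the open half-space $\{q \mid \nu\cdot[q-Q_0(x)]<0\}$.

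\medskip
(iii) A3w(1) $\Longrightarrow$ A3w(2)*.

\noindent Given $(y_0,z_0,[q_0,q_1])\subset\cV$, write $g_0=g(\cdot,y_0,z_0)$ and
$$q_t=(1-t)q_0+tq_1,\qquad x_t=Q_0^{-1}(q_t),\qquad u_t=g_0(x_t).$$
Call $y$ \emph{admissible} if, for all $t\in[0,1]$, we have $(x_t,y,u_t)\in\Gamma^*$ and $(x_t,u_t,[Dg_0(x_t),P(x_t,y,u_t)])\subset\cU$. Since $P(x_t,y_0,u_t)=Dg_0(x_t)$, compactness shows that every $y$ near $y_0$ is admissible. So it suffices to prove that, for admissible $y$,
\begin{equation}\label{dual}
f(t):=g^*(x_t,y,u_t)\le\max\{f(0),f(1)\},\qquad 0\le t\le1 .
\end{equation}
If this fails, then $y\ne y_0$, and $f$ first attains its maximum $z$ at some $s\in(0,1)$. Regard $h=g(\cdot,y,z)-g_0$ as a $C^1$ function of $q=Q_0(x)$ near $q_s$. As $g_z<0$, the sign of $h(q_t)$ is that of $f(t)-z$. Consequently
$$h(q_s)=0,\qquad Dh(q_s)\cdot(q_1-q_0)=0,\qquad h(q_t)<0\ \text{ for $t<s$ close to $s$}.$$
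But $Dh(q_s)\neq0$ by A1, and A3w(1), applied at $x_s$, shows that the open set $\{h<0\}$ is convex near $q_s$. Near $q_s$ it therefore lies in the open half-space $\{q \mid Dh(q_s)\cdot(q-q_s)<0\}$, which contains none of the points $q_t$. This contradiction proves \eqref{dual}.

\medskip
(iv) A3w(2) $\Longrightarrow$ A3w.

\noindent The function $v_\theta-g_\theta$ vanishes at $x_0$ together with its gradient, and by A3w(2) it is non-negative on $M$ near $x_0$. By Taylor's formula along curves in $M$, its Hessian at $x_0$ is non-negative on the tangent space $(p_1-p_0)^\perp$. This Hessian is $(1-\theta)A_0+\theta A_1-A_\theta$.

\medskip
Applying (ii), (iii) and (iv) to $g$ and to $g^*$, we obtain
$$\text{A3w}\Rightarrow\text{A3w(1)}\Rightarrow\text{A3w(2)*}\Rightarrow\text{A3w*}\Rightarrow\text{A3w(1)*}\Rightarrow\text{A3w(2)}\Rightarrow\text{A3w},$$
and the theorem is proved.
\end{proof}

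The new part of this proof is step (i). In \cite{LT2} the corresponding work is a bound for the curvatures of the hypersurfaces $\{g_\theta=g_0\}$, uniform as $\theta\to0$. It yields the maximum principle up to an error $o(|x-x_0|^2)$, which is then removed by passing to local convexity and dualising twice. Inequality \eqref{MP} has no error term, and it holds for all nearby base points at once, which is why step (ii) is immediate. Note also that (i) and (iv) show A3w and A3w(2) to be equivalent without the use of A1*.

Several ingredients come from earlier work. Kim and McCann \cite[Proposition 4.6]{KM} observed that a critical point in $\theta$ supplies the orthogonality needed for A3w. They go on to estimate the second derivative in $\theta$ for $C^4$ costs, whereas we move the base point along $M$. Treating $G^a(x,v(x),Dv(x))$ as a function of $x$ is a familiar device in mechanism design, where it is the payoff to an agent of type $a$ who reports $x$; see for example \cite{MM}. The hyperplane obtained at $\theta=0$ in (ii), and the closing of the circle of implications through A3w(2)*, are from \cite{LT1,LT2}. Step (iv) is essentially Loeper's argument for the necessity of A3w \cite{L}.

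The strict version, Theorem 2.2 of \cite{LT2}, can be deduced from Theorem \ref{main}. To state it we write $d=|p_1-p_0|$ and $S_{1,\delta}=\{g_1-g_0<\frac\delta2d^2|x-x_0|^2\}$.

\begin{theorem}\label{strict}
Under the hypotheses of Theorem \ref{main}, A3s holds for $g$ if and only if it holds for $g^*$. It is equivalent to each of the following conditions, required for every compact $\cU'\subset\cU$ with some $\delta>0$ depending on $\cU'$.
\begin{itemize}
\item[{\bf A3s(1)}:] For every segment $(x_0,u_0,[p_0,p_1])\subset\cU'$, the set $S_{1,\delta}$ is locally $g$-convex at $x_0$ with respect to $(y_0,z_0)$.
\item[{\bf A3s(2)}:] For every segment $(x_0,u_0,[p_0,p_1])\subset\cU'$, there is a neighbourhood of $x_0$ in which, for all $\theta\in[0,1]$,
$$g_\theta\le\max\{g_0,g_1\}-\delta\big[\theta(1-\theta)\,d\,|x-x_0|\big]^2 .$$
\end{itemize}
\end{theorem}

\begin{proof}
As before, three implications and their duals suffice.

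\medskip
(i) A3s $\Longrightarrow$ A3s(1).

\noindent With $\delta$ as in \eqref{A3}, let $\varphi=g_1-g_0-\frac\delta8d^2|x-x_0|^2$, so that $S_{1,\delta/4}=\{\varphi<0\}$. For $b$ near $x_0$ on $\Sigma=\{\varphi=0\}$, let $g^b$ be the $g$-affine function for which $\psi=g^b-g_0-\frac12\varphi$ vanishes at $b$ together with its gradient. When $b=x_0$ we have $g^b=g_{1/2}$, and \eqref{A3} gives $D^2\psi(b)\xi\cdot\xi\le-\frac\delta8d^2|\xi|^2$ for $\xi$ tangent to $\Sigma$. By continuity, $D^2\psi(b)$ is negative definite on the tangent space to $\Sigma$ at $b$ for all $b$ near $x_0$. Hence $g^b\le g_0$ on $\Sigma$ near $b$. Both $g^b-g_0$ and $\varphi$ increase strictly in the direction $D\varphi(b)$, so $\{\varphi<0\}\subset\{g^b<g_0\}$ near $b$. The larger set is locally $g$-convex at $b$, by Theorem \ref{main}.

Thus, near $Q_0(x_0)$, the set $Q_0(S_{1,\delta/4})$ is the region above the graph of a $C^1$ function which lies locally above each of its tangent planes. Such a function is convex: if it rose above a chord, the first point of greatest excess would also be a local minimum of the excess, which is absurd.

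\medskip
(ii) A3s(1) $\Longrightarrow$ A3s(2)*.

\noindent Let $\cV'\subset\cV$ be compact, let $(y_0,z_0,[q_0,q_1])\subset\cV'$, and suppose $\ell=|q_1-q_0|>0$. We take $\eta=y-y_0\ne0$ small, depending on this segment. Then all the points and jets below lie in compact sets determined by $\cV'$, and $c$ will denote positive constants depending only on $g$ and $\cV'$. Put
$$H(q)=g^*(x,y,g_0(x)),\qquad x=Q_0^{-1}(q).$$
This is the function $G^y(y_0,z_0,q)$ formed from $g^*$, so \eqref{near} gives $DH=\eta+o(|\eta|)$ uniformly near $[q_0,q_1]$. For a constant $\kappa\in(0,1)$, consider the parabola
$$\gamma(t)=q_t+\kappa\,t(1-t)\ell^2\eta,\qquad 0\le t\le1,$$
which satisfies $|\dot\gamma|\ge\ell/2$.

Suppose that $H\circ\gamma$ attains its maximum $z$ at some $s\in(0,1)$. At $b=Q_0^{-1}(\gamma(s))$ the functions $\tilde g=g(\cdot,y,z)$ and $g_0$ agree, and their gradients differ by at least $c|\eta|$, since $P_y=E$. The line $L(t)=\gamma(s)+(t-s)\dot\gamma(s)$ is tangent to $\{H=z\}$. It is therefore tangent to the boundary of $Q_0(S_{1,\delta})$, where $S_{1,\delta}$ is formed from $g_0$ and $\tilde g$ at $b$. By A3s(1) it does not enter this set for $t$ near $s$, and so $\tilde g-g_0\ge c|\eta|^2\ell^2(t-s)^2$ at $Q_0^{-1}(L(t))$. As $g_z$ is locally bounded, it follows that
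$$H(L(t))\ge z+c|\eta|^2\ell^2(t-s)^2 .$$
Now $\gamma(t)-L(t)=-\kappa(t-s)^2\ell^2\eta$ and $|DH|\le2|\eta|$. If we fix $\kappa<c/2$, we get $H(\gamma(t))>z$ for $t\ne s$ near $s$, a contradiction. So the maximum is attained at an end point, and
$$\max\{H(q_0),H(q_1)\}\ge H(\gamma(t))\ge H(q_t)+\tfrac\kappa2\,t(1-t)\ell^2|\eta|^2 .$$
This implies A3s(2)*.

\medskip
(iii) A3s(2) $\Longrightarrow$ A3s.

\noindent Apply step (iv) of the preceding proof to $v_{1/2}-g_{1/2}-\frac{\delta}{16}d^2|x-x_0|^2$. We obtain \eqref{A3} for $\theta=\frac12$, with $\delta/2$ in place of $\delta$. Since this holds on every subsegment and $A$ is continuous, it extends to all $\theta$.
\end{proof}

\section{Global convexity}

Inequality \eqref{dual} was proved for every admissible $y$, with no restriction on the length of $[q_0,q_1]$. It therefore gives the convexity of sections, Theorem 3.1 of \cite{LT2}, without a separate proof of connectedness. A function $u\in C^0(\Omega)$ is \emph{$g$-convex} in a domain $\Omega$ if at each point of $\Omega$ it has a \emph{$g$-support}, that is, a $g$-affine function $g(\cdot,y,z)$ defined in all of $\Omega$ which touches $u$ from below at that point. We denote by $Tu(\Omega)$ the set of points $y$ arising in this way.

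\begin{theorem}
Let $g\in C^2(\Gamma)$ satisfy A1, A2, A1* and A3w. Let $u$ be $g$-convex in $\Omega$, and let $g_0=g(\cdot,y_0,z_0)$. Suppose that
\begin{itemize}
\item[(i)] $\Omega$ is $g$-convex with respect to $(y_0,z_0)$;
\item[(ii)] for all $x\in\Omega$ and $y\in Tu(\Omega)$, the segment $(x,g_0(x),[Dg_0(x),P(x,y,g_0(x))])$ is defined and lies in $\cU$.
\end{itemize}
Then the sections $\{x\in\Omega \mid u(x)<g_0(x)\}$ and $\{x\in\Omega \mid u(x)\le g_0(x)\}$ are $g$-convex with respect to $(y_0,z_0)$.
\end{theorem}

\begin{proof}
Let $u<g_0$ at $x_0,x_1\in\Omega$, put $q_i=Q_0(x_i)$, and define $x_t$ and $u_t=g_0(x_t)$ as in step (iii) of the proof of Theorem \ref{main}. By hypothesis (i), $x_t\in\Omega$. Fix $t$ and let $g(\cdot,y,z)$ be a $g$-support of $u$ at $x_t$. By hypothesis (ii), $y$ is admissible. For $i=0,1$ we have $g(x_i,y,z)\le u(x_i)<u_i$, that is, $g^*(x_i,y,u_i)<z$. Then \eqref{dual} gives $g^*(x_t,y,u_t)<z$, so that $u(x_t)=g(x_t,y,z)<g_0(x_t)$. The same argument with weak inequalities treats the second section.
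\end{proof}

\end{document}
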